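\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\C}{\mathbb C}
\newcommand{\wC}{\widehat{\mathbb C}}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\ov}{\overline}

\title[Shapes of multiply connected Fatou components]{Shapes of multiply connected Fatou components and the degree of a rational map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which domains can be Fatou components of a rational map of given degree. Every domain of connectivity $n$ without isolated boundary points is approximated, to any accuracy, by a conformally equivalent Fatou component of a hyperbolic rational map of degree $2n+5$. It follows that every compact set with $n$ components is a limit of Julia sets of degree $2n+5$. Linear growth is necessary: $n$ generic points are not a limit of Julia sets of degree less than $(n-1)/2$. If only the conformal type is prescribed, the optimal degree is exactly $n+1$.
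\end{abstract}

\maketitle

\section{Introduction}

A rational map $f:\wC\to\wC$ of degree at least $2$ divides the Riemann sphere into the Fatou set $\F(f)$, where its iterates form a normal family, and the Julia set $\J(f)$. The components of $\F(f)$ are called Fatou components. All of them are eventually periodic \cite{Su}, and the periodic ones have connectivity $1$, $2$ or $\infty$ (see \cite{Be}). The map is hyperbolic if all its critical orbits converge to attracting cycles.

Preperiodic components are much more varied. Baker, Kotus and L\"u \cite{BKL} realized every finite connectivity, using maps whose degree grows with the connectivity. Canela \cite{Ca1,Ca2} found that this growth is unnecessary: one singularly perturbed Blaschke product of degree $6$ can have Fatou components of arbitrarily large finite connectivity. The connectivities which occur in a wider family were computed in \cite{CJP}.

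There is a parallel line of work on geometry. Lindsey \cite{Li} approximated every Jordan curve by Julia sets of polynomials, Bishop and Pilgrim \cite{BP} treated all plane continua, and Lindsey and Younsi \cite{LY} described the sets which filled Julia sets can approximate. In these constructions the degree tends to infinity as the error tends to zero.

This raises the question of what the degree does restrict. We show that, to prescribe a domain or a compact set, the degree has to grow linearly with the connectivity, and does not have to depend on the shape or on the accuracy.

A \emph{hole} of a domain is a component of its complement. By an \emph{$n$-connected domain} we mean a domain in $\wC$ with exactly $n$ holes, none of which is a point. Two domains are \emph{$\varepsilon$-close} if their closures, their boundaries and their complements are, respectively, at spherical Hausdorff distance less than $\varepsilon$.

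\begin{thmA}
Let $\Omega$ be an $n$-connected domain, $n\geq1$, and let $\varepsilon>0$. There is a hyperbolic rational map of degree $2n+5$ with a Fatou component which is conformally equivalent to $\Omega$ and $\varepsilon$-close to $\Omega$.
\end{thmA}

The second theorem determines, up to a constant factor, the degree needed to approximate a compact set by Julia sets.

\begin{thmB}
Let $n\geq1$.
\begin{enumerate}[a)]
\item Every compact subset of $\wC$ with $n$ components is a Hausdorff limit of Julia sets of hyperbolic rational maps of degree $2n+5$.
\item If a set of $n$ algebraically independent complex numbers is a Hausdorff limit of Julia sets of rational maps of degree $d$, then $d\geq (n-1)/2$.
\end{enumerate}
\end{thmB}

In particular, the Julia sets of a fixed degree are nowhere dense in the space of compact sets, although their Fatou components may have unbounded connectivity. When the shape is ignored we find the exact degree.

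\begin{thmC}
Let $n\geq3$. Every $n$-connected domain is conformally equivalent to a Fatou component of a hyperbolic rational map of degree $n+1$. There are $n$-connected domains which are not conformally equivalent to a Fatou component of any rational map of smaller degree.
\end{thmC}

Thus the best degree in Theorem~A lies between $n+1$ and $2n+5$ for $n\ge 3$. We do not determine the best constants in Theorems~A and~B.

To prove Theorem~A we first create, by a singular perturbation, a component of almost the right conformal type whose holes are almost filled by the Julia set. We then pull it back many times past a single critical point. Each passage takes a square root about a point of our choice in the outer hole, and does not change the degree. Suitable sequences of square roots give the outer hole any shape. Adding a simple pole turns the picture inside out, so that the next hole can be treated.

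Several ingredients are borrowed. The starting maps come from \cite{BDLSS} and \cite{DG}. The perturbation of a preperiodic critical point is in the spirit of \cite{Tan}. That repeated square roots can sculpt a Julia set is known in computer graphics as Julia morphing. The combination of Runge approximation with Euler's method is a one-variable form of the Anders\'en--Lempert argument (see \cite{FR}).

Section~\ref{prelim} collects facts on multiply connected domains and describes the perturbations we use. Theorems~A, B and~C are proved in Sections~\ref{secA}, \ref{secB} and~\ref{secC}.

\section{Preliminaries}\label{prelim}

We refer to \cite{Mi} for standard facts on iteration. We write $\Delta=\{|z|>1\}\cup\{\infty\}$, and $\PP(f)$ for the closure of the forward orbits of the critical values of $f$. If $\Omega$ is bounded by disjoint Jordan curves, $V_k\to\Omega$ means that every compact subset of $\Omega$ lies in $V_k$, and every neighbourhood of $\ov\Omega$ contains $\ov{V_k}$, for large $k$. In that case $V_k$ is eventually $\varepsilon$-close to $\Omega$ for every $\varepsilon>0$.

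Recall the Riemann--Hurwitz formula. If a proper holomorphic map of degree $e$ with $r$ critical points sends a domain of connectivity $m$ onto a domain of connectivity $m'$, then
\begin{equation}\label{RH}
m-2=e(m'-2)+r.
\end{equation}

\subsection{Multiply connected domains}

\begin{lemma}\label{model}
Let $\Omega$ be an $n$-connected domain.
\begin{enumerate}[a)]
\item There is a rational map $R$ of degree $n$ such that $\Omega_0=R^{-1}(\Delta)$ is bounded, contains all critical points of $R$, and is conformally equivalent to $\Omega$.
\item For every $\varepsilon>0$ there is a map $\varphi$, univalent on a neighbourhood of $\ov{\Omega_0}$, such that $\varphi(\Omega_0)$ is $\varepsilon$-close to $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The domain $\Omega$ is conformally equivalent to one bounded by $n$ analytic Jordan curves. By the theorem of Bieberbach and Grunsky \cite{Gr}, such a domain has a proper holomorphic map of degree $n$ onto $\Delta$. This map sends each boundary curve diffeomorphically onto the unit circle. Use it to glue a copy of the unit disk to each curve. We obtain a sphere, and the map extends to it as a rational map with no critical point in the closed disks. Placing $\infty$ inside one of them gives a).

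Let $\psi:\Omega_0\to\Omega$ be conformal. For $r>1$ close to $1$, the equation $R\circ\rho_r=rR$ defines a conformal map $\rho_r$ near $\partial\Omega_0$ which is close to the identity. Interpolating with the identity, we get a diffeomorphism of $\Omega_0$ onto $\{|R|>r\}$ whose dilatation tends to $1$ as $r\to1$. By the measurable Riemann mapping theorem, there are quasiconformal homeomorphisms $h_r\to\mathrm{id}$ of $\wC$ such that $h_r\circ\psi\circ\rho_r$ is univalent near $\ov{\Omega_0}$. The domains $\psi(\{|R|>r\})$ exhaust $\Omega$, so b) follows.
\end{proof}

From now on $R$ and $\Omega_0$ are as in Lemma~\ref{model}. An \emph{embedding} is a univalent map defined near $\ov{\Omega_0}$. We number the holes of $\Omega_0$ so that the first one contains $\infty$. This also numbers the holes of $\varphi(\Omega_0)$ for each embedding $\varphi$. The next factorization is classical (cf.\ \cite{Hu}).

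\begin{lemma}\label{factor}
For every embedding $\varphi$ there are embeddings $\varphi_0=\mathrm{id},\varphi_1,\dots,\varphi_n=\varphi$ such that $\varphi_i\circ\varphi_{i-1}^{-1}$ extends univalently across all holes of $\varphi_{i-1}(\Omega_0)$ except the $i$-th.
\end{lemma}

\begin{proof}
Take a thin neighbourhood of $\ov{\Omega_0}$. For $j\leq i$ attach to it the $j$-th hole of $\varphi(\Omega_0)$ by means of $\varphi$. For $j>i$ attach the $j$-th hole of $\Omega_0$ by the identity. Uniformizing the resulting sphere gives $\varphi_i$. Consecutive spheres differ only in one hole.
\end{proof}

\subsection{Marked Fatou components}

Suppose that $f$ has a quadratic-like restriction \cite{DH} with an attracting fixed point. The interior $D$ of its filled Julia set is a Jordan domain and a Fatou component of $f$. We call a Fatou component $V$ \emph{marked} if, for such a $D$ and some $m\geq1$, the following hold.
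\begin{itemize}
\item The map $f^{m-1}$ sends $V$ conformally onto a component $V^0\neq D$.
\item The map $f$ sends $V^0$ onto $D$ with degree $n$.
\item The map $f^m$ has no critical point on $\partial V$.
\end{itemize}
A \emph{projection} of $V$ is a map $\beta\circ f^m:V\to\Delta$, where $\beta:D\to\Delta$ is conformal.

\begin{lemma}\label{stable}
Let $V$ be a marked component of $f$. Let $g_j$ be rational maps, of any degrees, converging to $f$ uniformly near $\ov V\cup f(\ov V)\cup\dots\cup\ov D$. Then for large $j$ the maps $g_j$ have marked components $V_j\to V$, with projections converging locally uniformly to a given projection of $V$.
\end{lemma}

\begin{proof}
The quadratic-like restriction persists and is hyperbolic, so we get components $D_j\to D$. Their Riemann maps, suitably normalized, converge. Since $f^m$ has no critical point on $\partial V$, the set $\ov V$ is a component of $f^{-m}(\ov D)$. Hence, if $B$ is a small Jordan neighbourhood of $\ov D$, the component of $f^{-m}(B)$ containing $\ov V$ is a small neighbourhood of $\ov V$. On it $f^{m-1}$ is univalent, and $f^m$ has degree $n$ and all its critical values in $D$.

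After shrinking $B$ slightly, the same holds for $g_j$ and $D_j$ on the nearby component of $g_j^{-m}(B)$. The preimage of $D_j$ in this component is therefore connected. It is the required $V_j$.
\end{proof}

The following standard surgery (see \cite{Sh,BF}) corrects the conformal type.

\begin{lemma}\label{surgery}
Let $f$ be hyperbolic, let $W$ be a periodic Fatou component, and let $\beta:W\to\Delta$ be conformal. Suppose that $f^{m-1}$ maps a Fatou component $V$ conformally onto a non-periodic component $V^0$ with $f(V^0)=W$. Let $\Pi:\Omega\to\Delta$ be proper and holomorphic, and let $\chi:V\to\Omega$ be a $K$-quasiconformal homeomorphism with $\Pi\circ\chi=\beta\circ f^m$ outside a compact subset of $V$.

Then there is a $K$-quasiconformal homeomorphism $h$ of $\wC$, fixing $0,1,\infty$, such that $h(V)$ is conformally equivalent to $\Omega$ and is a Fatou component of a hyperbolic map of the same degree as $f$.
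\end{lemma}

\begin{proof}
Define $F=\beta^{-1}\circ\Pi\circ\chi\circ(f^{m-1}|_V)^{-1}$ on $V^0$ and $F=f$ elsewhere. This is a quasiregular map of the same degree as $f$. Pull the standard conformal structure back to $V^0$ by $F$, and then to the iterated preimages of $V^0$ by $f$. Keep the standard structure elsewhere. No orbit visits $V^0$ twice, so this structure is $F$-invariant and has dilatation at most $K$. Let $h$ straighten it.

The map $F$ sends each Fatou component of $f$ properly onto the same component as $f$ does. Hence $hFh^{-1}$ is hyperbolic, with Fatou set $h(\F(f))$. On $V$ the invariant structure is the pullback of the standard one by $\chi$, so $\chi\circ h^{-1}$ is conformal.
\end{proof}

\subsection{Regular and singular perturbations}

We call a rational map \emph{good} if one critical point is simple and lands on a repelling cycle, and all other critical points are attracted to attracting cycles. The first lemma produces a square root without changing the degree.

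\begin{lemma}\label{landing}
Let $f$ be good, and suppose that $\PP(f)$ misses the disk $\{|z|<2r\}$.
\begin{enumerate}[a)]
\item The map $f$ is a limit of hyperbolic maps of the same degree.
\item Let $w$ be a repelling periodic point with $|w|<r$. There are good maps $g_j\to f$ of the same degree, M\"obius maps $B_j$ and integers $N_j\geq 1$ such that $B_j^{-1}(\PP(g_j))\to\{\infty\}$ and
$$g_j^{N_j}\circ B_j(\zeta)\longrightarrow\Psi^{-1}(\zeta^2)$$
locally uniformly where the limit is defined. Here $\Psi:\{|z|<r\}\to\C$ is univalent, $\Psi(w)=0$ and $\Psi'(w)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the critical point in $\J(f)$, let $q=f(c)$, and let $p=f^l(q)$ be repelling of period $s$. The map $f^l$ is univalent near $q$. In a holomorphic family $f_t$ with $f_0=f$, the point $q$ has two continuations: a critical value $v(t)$ and a preperiodic point $q(t)$. A critical orbit relation defines a proper algebraic subset of the space of rational maps of given degree. We can therefore choose the family so that $v(t)\not\equiv q(t)$.

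All inverse branches of the iterates of $f$ are defined on $\{|z|<2r\}$. They shrink compact subsets as the order of the iterate grows, and the preimages of $0$ accumulate at $p$. So some branch $\psi$ sends $\{|z|\leq r\}$ into a small linearizing neighbourhood of $p$. It has a continuation $\psi_t$ for small $t$. Using the local inverse branches at $p$ and $q$, put
$$\psi_{j,t}=f_t^{-l}\circ f_t^{-sj}\circ\psi_t .$$
Then $\psi_{j,t}\to q(t)$ uniformly in $z$ and $t$ as $j\to\infty$. By Hurwitz's theorem, for any holomorphic function $z(t)$ with $|z(0)|<r$, there are $t_j\to0$ with $v(t_j)=\psi_{j,t_j}(z(t_j))$. Taking for $z(t)$ a constant in $\F(f)$ proves a).

For b), let $z(t)$ be the continuation of $w$ and put $g_j=f_{t_j}$. These maps are good. The orbit of $v(t_j)$ first stays near the orbit of $q$, then follows the finite orbit from $\psi(w)$ to $w$, and then lies on the continued cycle of $w$. None of these orbits of $f$ contains $c$. The remaining critical orbits stay in a compact subset of $\F(f)$. Thus $\PP(g_j)$ stays at a definite distance from $c$.

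In convergent M\"obius charts centred at the critical point and at its image we have $g_j(u)=\alpha_ju^2(1+O(u))$, where $\alpha_j\to\alpha\neq0$. In the second chart $\psi_{j,t_j}$ vanishes at $z(t_j)$, with derivative $\kappa_j\to0$. Along a subsequence, $\psi_{j,t_j}/\kappa_j$ converges to a univalent map $\Psi$. Let $B_j(\zeta)=(\kappa_j/\alpha_j)^{1/2}\zeta$ in the first chart. Then $(g_j\circ B_j)/\kappa_j\to\zeta^2$. Since $\psi_{j,t_j}^{-1}$ is an iterate of $g_j$, this proves b).
\end{proof}

The second lemma inserts a given rational map at a small scale, at the price of its degree.

\begin{lemma}\label{graft}
Let $f$ and $S$ be rational maps of degrees $d$ and $e$, with $\infty$ not a critical point of $S$. Assume one of the following.
\begin{enumerate}[1)]
\item The map $f$ is good and the critical values of $S$ lie in $\F(f)$.
\item The map $f$ is hyperbolic, $e=2$, one critical value of $S$ lies in $\F(f)$, and the other is a repelling periodic point of $f$.
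\end{enumerate}
Let $\mathcal O$ be a finite forward invariant family of Fatou components, including the periodic ones and those containing a critical value of $f$ or $S$. Suppose that $a=S(\infty)$ lies in a Fatou component not in $\mathcal O$, and let $f(b)=a$.

Then for small $\eta>0$ there are good maps $g_\eta$ of degree $d+e$ and M\"obius maps $B_\eta$ such that, as $\eta\to0$,
$$g_\eta\to f\ \text{ on }\wC\setminus\{b\},\qquad g_\eta\circ B_\eta\to S\ \text{ and }\ B_\eta\to b\ \text{ on }\C$$
locally uniformly, and $B_\eta^{-1}(\PP(g_\eta))\to\{\infty\}$.
\end{lemma}

\begin{proof}
Choose a coordinate in which $a$, $b$ and the critical values of $f$ and $S$ are finite. In case 1), let $f_t$ be the family from the previous proof and let $S_t=S$. In case 2), let $f_t=f$ and $S_t=a+(1+t)(S-a)$. Put $B_\eta(\zeta)=b+\eta\zeta$ and
$$g_{t,\eta}(z)=f_t(z)+S_t\Big(\frac{z-b}{\eta}\Big)-a .$$
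Counting poles shows that the degree is $d+e$. As $(t,\eta)\to(0,0)$ we have $g_{t,\eta}\to f$ away from $b$, and $g_{t,\eta}\circ B_\eta\to S$ on $\C$. This accounts for $(2d-2)+(2e-2)$ critical points.

Write $S(\zeta)=a+\kappa/\zeta+\cdots$. We have $\kappa\neq0$ and $f'(b)\neq0$, and
$$\eta^{-1/2}\big(g_{t,\eta}(b+\eta^{1/2}u)-f_t(b)\big)\longrightarrow f'(b)u+\kappa/u\qquad(u\neq0).$$
This gives the last two critical points, and their images tend to $a$.

The limits of the critical values are thus $a$ and the critical values of $f$ and $S$. Their $f$-orbits stay away from $b$. All but one lie in attracting basins, which is an open condition.

Consider the remaining critical value, minus the continuation for $g_{t,\eta}$ of the corresponding repelling (pre)periodic point. As $\eta\to0$, this holomorphic function of $t$ converges to a function with an isolated zero at $t=0$. So it has a zero $t(\eta)\to0$. The maps $g_\eta=g_{t(\eta),\eta}$ are good, and $\PP(g_\eta)$ stays at a definite distance from $b$.
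\end{proof}

If $f$ has a non-periodic Fatou component, then it has infinitely many, and the components outside $\mathcal O$ accumulate at every point of $\J(f)$. This is the case whenever $\deg f>2$ and $f$ has a component $D$ as above. The point $b$ lies in a Fatou component outside $\mathcal O$. Hence the perturbation preserves any finite set of repelling cycles. By Lemma~\ref{stable} it also preserves any marked component that we include in $\mathcal O$.

The starting maps are provided by the next lemma, which follows from \cite{BDLSS} and \cite{DG}. We include the short proof.

\begin{lemma}\label{base}
There are hyperbolic maps $h_k$ of degree $4$, with quadratic-like restrictions as above, such that $D_k\to\Delta$ and $\J(h_k)$ converges to the closed unit disk.
\end{lemma}

\begin{proof}
Consider $h(z)=z^2+\lambda/z^2$ with $\lambda<0$ small. Near $\ov\Delta$ it is close to $z^2$, which gives the quadratic-like restriction. The second iterate sends the four critical points other than $0$ and $\infty$ to $1/4+4\lambda$. The orbit of this point decreases until it first becomes non-positive. The time this takes tends to infinity as $\lambda\to0$, and is locally constant unless the orbit hits $0$. So the orbit hits $0$ for a sequence $\lambda_k\to0$. The corresponding maps $h_k$ are hyperbolic and postcritically finite, and hence have connected Julia sets.

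Suppose that a disk $U$, compactly contained in $\{0<|z|<1\}$, lies in $\F(h_k)$ for infinitely many $k$. For some $m$, the image of $U$ under $z^{2^m}$ contains a circle $\{|z|=\rho\}$ with $\rho<1$. So does $h_k^m(U)$ for large $k$. This circle separates $\partial D_k$ from the small fixed points given by $z^3(1-z)=\lambda_k$. These have multiplier $4z-2$ and are repelling, which contradicts connectedness.
\end{proof}

\section{Prescribing the shape of a Fatou component: proof of Theorem~A}\label{secA}

In this section we consider the embeddings of $\Omega_0$ which are limits of Fatou components, and enlarge this class step by step until it contains all embeddings.

A \emph{configuration} is a pair $(\varphi,T)$, where $\varphi$ is an embedding and $T\subset\C$ is a compact set containing $\varphi(\ov{\Omega_0})$. We denote by $E(T)$ the component of $\wC\setminus T$ containing $\infty$. The configuration is \emph{attainable in degree $d$} if there are good maps $f_k$ of degree $d$, with marked components $V_k$ and projections $\pi_k$, such that:
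\begin{enumerate}[(i)]
\item $V_k\to\varphi(\Omega_0)$;
\item $\pi_k\to R\circ\varphi^{-1}$ locally uniformly on $\varphi(\Omega_0)$;
\item $\operatorname{dist}(z,\J(f_k))\to0$ for every $z\in\C\setminus T$;
\item $\PP(f_k)\to\{\infty\}$.
\end{enumerate}
We say that $\varphi$ is attainable if $(\varphi,\varphi(\ov{\Omega_0}))$ is.

Attainability is invariant under affine maps, by conjugation. Conditions (i)--(iii) survive if each $f_k$ undergoes a sufficiently small perturbation of the kind given in Lemma~\ref{landing} or Lemma~\ref{graft}. A diagonal argument gives the following closure property.

\begin{lemma}\label{closure}
Let $(\varphi,T)$ be a configuration, and let $(\varphi_N,T_N)$ be attainable in degree $d$. Suppose that $\varphi_N\to\varphi$ uniformly near $\ov{\Omega_0}$, and that each point of a dense subset of $\C\setminus T$ lies outside $T_N$ for all large $N$. Then $(\varphi,T)$ is attainable in degree $d$.\qed
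\end{lemma}

Let $Q$ be a rational map with $Q(\infty)\notin T$. A \emph{pullback} of $(\varphi,T)$ by $Q$ is a configuration $(\varphi',Q^{-1}(T))$ with $Q\circ\varphi'=\varphi$.

\begin{lemma}\label{transfer}
Let $g_k$ be good maps of degree $d$ satisfying (i)--(iii) for $(\varphi,T)$. Suppose that there are M\"obius maps $B_k$ and integers $N_k\geq1$ with $g_k^{N_k}\circ B_k\to Q$ locally uniformly on $\C$ and $B_k^{-1}(\PP(g_k))\to\{\infty\}$. Then every pullback of $(\varphi,T)$ by $Q$ is attainable in degree $d$.
\end{lemma}

\begin{proof}
We use the maps $B_k^{-1}g_kB_k$, which satisfy (iv). The map $Q$ is univalent near $\varphi'(\ov{\Omega_0})$. For large $k$, the map $g_k^{N_k}\circ B_k$ is univalent on a fixed smaller neighbourhood, whose image contains $\ov{V_k}$. The preimage of $V_k$ in this neighbourhood is a marked component satisfying (i) and (ii). Condition (iii) follows from Hurwitz's theorem and the complete invariance of the Julia set.
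\end{proof}

\subsection{Operations which preserve the degree}

In this subsection the degree is fixed.

\begin{lemma}\label{root}
If $(\varphi,T)$ is attainable and $Q$ is a quadratic polynomial whose finite critical value lies in $E(T)$, then both pullbacks of $(\varphi,T)$ by $Q$ are attainable.
\end{lemma}

\begin{proof}
We may assume that $Q(\zeta)=\zeta^2+w$. By (iii), the maps $f_k$ have repelling periodic points $w_k\to w$. By (iv), we can apply Lemma~\ref{landing}~b) to $f_k$ and $w_k$ with radii $r_k\to\infty$. By Koebe's distortion theorem, the resulting maps $\Psi_k$ converge to $z-w$ locally uniformly on $\C$. Hence $\Psi_k^{-1}(\zeta^2)\to Q(\zeta)$. Choose $j$ large enough for each $k$ and apply Lemma~\ref{transfer}.
\end{proof}

A square root creates a second copy of the domain, in which no later branch point can be placed. This is why we keep track of $T$. In the next two lemmas we take many square roots in such a way that all the unwanted copies collapse onto an arc, and so disappear in the limit.

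Note that if $Q$ has degree $2$ and $E(T)$ contains $Q(\infty)$ and both critical values, then $Q^{-1}(E(T))$ is connected. Therefore
\begin{equation}\label{ext}
E(Q^{-1}(T))=Q^{-1}(E(T)).
\end{equation}

\begin{lemma}\label{mobius}
Let $(\varphi,T)$ be attainable, and let $Q$ be a rational map of degree $1$ or $2$ such that $E(T)$ contains $Q(\infty)$ and the critical values of $Q$. Then every pullback of $(\varphi,T)$ by $Q$ is attainable.
\end{lemma}

\begin{proof}
First let $Q(z)=z/(1-\delta z)$, where $T\subset\{|z|<1/(4|\delta|)\}$. Put $Q_N(z)=z+\delta z^2/N$. In the coordinate $x=\delta z/N$ this is the map $x+x^2$, with critical value $x_0=-1/4$. The orbit of $x_0$ stays in $[-1/4,0)$ and satisfies
$$\frac1{|x_{j+1}|}=\frac1{|x_j|}+\frac1{1-|x_j|}\leq\frac1{|x_j|}+\frac43 .$$
So $|x_j|\geq1/(4N)$ for $j<N$, and the corresponding points $z_j$ lie in $E(T)$. By \eqref{ext} we can apply Lemma~\ref{root} $N$ times. Hence all pullbacks by the $N$-th iterate $Q_N^N$ are attainable.

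Iterating $Q_N$ is Euler's method for the equation $\dot z=\delta z^2$. Thus $Q_N^N\to Q$ locally uniformly outside the ray $\{\delta z\in[1,\infty)\}$, which misses $Q^{-1}(T)$. It follows that suitable lifts of $\varphi$ converge to $Q^{-1}\circ\varphi$. Moreover, a point outside the ray and outside $Q^{-1}(T)$ lies outside $Q_N^{-N}(T)$ for large $N$. By Lemma~\ref{closure}, the pullback by $Q$ is attainable.

For a general M\"obius map $Q$, affine invariance shows that the conclusion depends only on the point $Q(\infty)\in E(T)$. It holds when this point is $\infty$. By the case just treated, if it holds at a point then it holds on a disk around that point, whose radius is bounded below on compact subsets of $E(T)$. Since $E(T)$ is connected, it holds everywhere.

Finally, a map of degree $2$ has the form $M_1\circ z^2\circ M_2$ with $M_1,M_2$ M\"obius. We pull back by the three factors in turn, using Lemma~\ref{root} and \eqref{ext}.
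\end{proof}

For $a,t\in\C$ consider the slit map
$$s_{a,t}(z)=a+(z-a)\sqrt{1+\frac{2t}{(z-a)^2}}=z+\frac t{z-a}+O(t^2),$$
which is univalent on $\{|z-a|^2>2|t|\}$.

\begin{lemma}\label{slit}
If $\varphi$ is attainable and $E(\varphi(\ov{\Omega_0}))$ contains the disk $\{|z-a|^2\leq4|t|\}$, then $s_{a,t}\circ\varphi$ is attainable.
\end{lemma}

\begin{proof}
Assume $t\ne0$, and put $\tau=-t/N$ and $Q_N(z)=z+\tau/(z-a)$. This map fixes $\infty$. On the quantity $y=(z-a)^2/\tau$ it acts by $y\mapsto y+2+1/y$, and its critical values correspond to $y_0=4$. For $j<N$ we have $4\leq y_j\leq4N$. Hence the first $N$ points of both critical value orbits lie in the given disk. By Lemma~\ref{mobius} and \eqref{ext}, all pullbacks by $Q_N^N$ are attainable.

Iterating $Q_N$ is Euler's method for $\dot z=-t/(z-a)$. So $Q_N^N\to s_{a,t}^{-1}$ locally uniformly outside the segment $\{(z-a)^2\in[0,2t]\}$. The limit is univalent there, and the segment misses $s_{a,t}(\varphi(\ov{\Omega_0}))$. We conclude by Lemma~\ref{closure}, as before.
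\end{proof}

\begin{propo}\label{shape}
Let $\varphi$ be attainable, and let $K$ be the union of $\varphi(\ov{\Omega_0})$ and its bounded holes. If $\sigma$ is univalent near $K$, with values in $\C$, then $\sigma\circ\varphi$ is attainable in the same degree.
\end{propo}

\begin{proof}
Choose a Jordan domain $G\supset K$ on which $\sigma$ is univalent. Choose closed smooth Jordan domains $K\subset K_1\subset K_2\subset K_3\subset G$, each in the interior of the next.

A univalent function $F$ on the unit disk is joined to a linear one by the functions $(F(uz)-F(0))/u$ and translations. Using a Riemann map of $G$, we obtain a smooth path of univalent maps $\sigma_u:G\to\C$ with $\sigma_0=\mathrm{id}$ and $\sigma_1=\sigma$. It is the flow of the holomorphic vector field $X_u=(\partial_u\sigma_u)\circ\sigma_u^{-1}$.

Fix $\delta>0$. Riemann sums for the Cauchy integral over $\sigma_u(\partial K_3)$ give fields
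$$Y_u(z)=\sum_{l=1}^L\frac{c_l(u)}{z-a_l(u)},\qquad a_l(u)\in\sigma_u(\partial K_3),$$
continuous in $u$, with $|Y_u-X_u|<\delta$ on $\sigma_u(K_2)$. By Gronwall's inequality, if $\delta$ is small, the flow of $Y_u$ is defined on $K_1$ up to time $1$ and stays within $O(\delta)$ of $\sigma_u$.

The composition of the $L$ maps $s_{a_l(u),\,c_l(u)/N}$ equals $z+Y_u(z)/N+O(N^{-2})$ on $\sigma_u(K_2)$. Composing these maps for $u=0,1/N,\dots,(N-1)/N$, we get maps which converge on $K_1$, as $N\to\infty$, to the time-one flow of $Y_u$. The intermediate images of $K$ are closed Jordan domains at a definite distance from the current poles. So for large $N$, Lemma~\ref{slit} applies at every step. Letting $N\to\infty$ and $\delta\to0$, we conclude by Lemma~\ref{closure}.
\end{proof}

\subsection{Operations which raise the degree}

\begin{propo}\label{start}
The identity is attainable in degree $n+6$.
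\end{propo}

\begin{proof}
Start with the maps $h_k$ of Lemma~\ref{base}. Apply case 2) of Lemma~\ref{graft}, with a quadratic map $S$ having one critical value in $D_k$ and the other at a repelling periodic point. The condition on $S(\infty)$ is met by precomposing with a M\"obius map. We obtain good maps $f_k$ of degree $6$, whose components $D$ converge to $\Delta$ and whose Julia sets become dense in the unit disk.

The critical values of $R$ lie in $\Delta$, and $|R(\infty)|<1$. So there are M\"obius maps $L_k\to\mathrm{id}$ such that case 1) of Lemma~\ref{graft} applies to $f_k$ and $S=R\circ L_k$. This gives good maps $g_k$ of degree $n+6$, with the same two properties as $f_k$, and M\"obius maps $B_k$ with $g_k\circ B_k\to R$.

As in the proof of Lemma~\ref{stable}, the preimage of $D$ under $g_k\circ B_k$ has a component $V_k\to\Omega_0$, of degree $n$ and with no critical point on its boundary. The set $B_k(V_k)$ is close to the point $b\notin\ov D$, so it differs from $D$. Hence $V_k$ is a marked component of $B_k^{-1}g_kB_k$ with $m=1$, and (i)--(iv) hold.
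\end{proof}

\begin{propo}\label{invert}
Let $\varphi$ be attainable in degree $d$, and let $M$ be a M\"obius map whose pole is not in $\varphi(\ov{\Omega_0})$. Then $M\circ\varphi$ is attainable in degree $d+1$.
\end{propo}

\begin{proof}
Include $V_k$ in the family $\mathcal O$ for $f_k$. By (iii), the Julia sets $\J(f_k)$ approach the pole of $M$. So there are M\"obius maps $S_k\to M^{-1}$ such that $S_k(\infty)$ lies in a Fatou component outside $\mathcal O$. Apply case 1) of Lemma~\ref{graft} to $f_k$ and $S_k$, and then Lemma~\ref{transfer} with $Q=M^{-1}$ and $N_k=1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{model} we may assume that $\Omega=\varphi(\Omega_0)$ for an embedding $\varphi$. Let $\varphi_i$ be as in Lemma~\ref{factor}. Let $M_i$ be a M\"obius map with pole in the interior of the $i$-th hole of $\varphi_i(\Omega_0)$.

We claim that $M_i\circ\varphi_i$ is attainable in degree $n+5+i$. For $i=1$ this follows from Propositions~\ref{start} and~\ref{shape}. To pass from $i-1$ to $i$, use Proposition~\ref{invert} to make the $i$-th hole the unbounded one, and then apply Proposition~\ref{shape}.

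Take $i=n$, use Lemma~\ref{landing}~a) and Lemma~\ref{stable}, and conjugate by $M_n$. We obtain hyperbolic maps of degree $2n+5$ with marked components $V_k\to\Omega$ and projections $\pi_k\to\Pi=R\circ\varphi^{-1}$.

It remains to correct the conformal type. Fix $r>1$ such that the critical values of $\Pi$ lie in $\{|z|>r^3\}\cup\{\infty\}$. Since $\pi_k$ has degree $n$, the domain $V_k$ has at most $n$ holes. By \eqref{RH}, the map $\pi_k$ has at most $2n-2$ critical points. For large $k$ it has exactly that many, close to those of $\Pi$, and $V_k$ has exactly $n$ holes. Therefore the preimage of $\{1<|z|<r^3\}$, under $\pi_k$ or under $\Pi$, consists of $n$ annuli, each mapped conformally.

Define $\chi_k=\Pi^{-1}\circ\pi_k$ between corresponding annuli. Over $\{r\leq|z|\leq r^2\}$ these maps converge to the identity with their derivatives. Interpolating there with the identity, we obtain quasiconformal homeomorphisms $\chi_k:V_k\to\Omega$ with dilatations tending to $1$, and with $\Pi\circ\chi_k=\pi_k$ near $\partial V_k$. The normalized homeomorphisms given by Lemma~\ref{surgery} then converge to the identity. For large $k$, the image of $V_k$ is the required Fatou component.
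\end{proof}

\section{Limits of Julia sets of fixed degree: proof of Theorem~B}\label{secB}

The first statement follows quickly from Theorem~A.

\begin{proof}[Proof of statement a) of Theorem B]
Take disjoint small connected neighbourhoods of the $n$ components. In each of them choose a simple arc passing close to every point of the component. The complement $\Omega$ of these arcs is an $n$-connected domain. Let $f$ and its Fatou component $V$ be given by Theorem~A. Then $\partial V\subset\J(f)\subset\wC\setminus V$, and both outer sets are close to the union of the arcs.
\end{proof}

For the second statement we follow the orbit of a Fatou component which looks like a punctured sphere. We show that each free parameter of the punctures has to be supplied by a critical value.

Let $f_k$ be rational maps of degree $d$, and label their critical values $v_k^1,\dots,v_k^{2d-2}$. We pass to subsequences freely. A \emph{scale} is a sequence of M\"obius maps $M_k$ such that $M_k(\J(f_k))$ converges to a finite set $X$ and every $M_k(v_k^i)$ converges. We denote by $Y$ the union of $X$ and these limits.

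\begin{lemma}\label{descent}
Given a scale with $|X|\geq3$, there are a scale with sets $X'\subset Y'$ and a non-constant rational map $Q$ such that $|X'|<|X|$, and $Y'$ contains $Q(X)$ and the critical values of $Q$.
\end{lemma}

\begin{proof}
We use the following remark twice.
\begin{itemize}
\item[$(*)$] If a non-constant meromorphic function on $\wC\setminus X$ omits a set $Z$ with $|Z|\geq|X|$, then it is a M\"obius map sending $X$ onto $Z$.
\end{itemize}
Indeed, by Picard's theorem the function is rational. The preimage of $Z$ lies in $X$, so $|Z|=|X|$ and each point of $Z$ has only one preimage. Since $|Z|\geq3$, the degree is $1$.

Fix a small $\varepsilon>0$, so that the balls $B(x,3\varepsilon)$, $x\in X$, are disjoint. Put $\Sigma=\{z:\operatorname{dist}(z,X)\geq2\varepsilon\}$. Call a time $j$ \emph{regular} for $f_k$ if there is a M\"obius map $N$ such that $N\circ f_k^j\circ M_k^{-1}$ moves each point of $\Sigma$ by less than $\varepsilon$, and $N(\J(f_k))$ meets every ball $B(x,\varepsilon)$.

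For large $k$, time $0$ is regular and $M_k^{-1}(\Sigma)$ lies in a Fatou component. At a regular time, the images of the boundary circles of $\Sigma$ separate at least three points of the Julia set from one another. If all times were regular, the orbit of this component would end in a periodic component of connectivity at least $3$, which is an attracting or parabolic basin. The images of $\Sigma$ would then enter a simply connected subset of the basin, a contradiction. So there is a regular time $j_k$ such that $j_k+1$ is not regular. Let $N_k$ be the corresponding M\"obius map.

The sets $N_k(\J(f_k))$ converge to a set $Z$ with $|Z|\geq|X|$. By the theorems of Montel and Hurwitz, the maps $N_k\circ f_k^{j_k}\circ M_k^{-1}$ converge on $\wC\setminus X$ to a non-constant function omitting $Z$. By $(*)$, after composing $N_k$ with a fixed M\"obius map, this function is the identity and $Z=X$.

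Next choose M\"obius maps $M_k'$ such that $G_k=M'_k\circ f_k\circ N_k^{-1}$ converges, outside a finite set, to a non-constant rational map $Q$. To do so, replace the numerator and the denominator of $f_k\circ N_k^{-1}$ by an orthonormal basis of the plane they span in the space of polynomials of degree at most $d$. Let $X'$ be the limit of $M'_k(\J(f_k))$.

Suppose that $|X'|\geq|X|$. Then $G_k\to Q$ on all of $\wC\setminus X$ by Montel's theorem, and $Q$ omits $X'$ there. By $(*)$, the map $Q$ is M\"obius and $Q(X)=X'$. Then $Q^{-1}\circ M_k'$ shows that $j_k+1$ is regular, a contradiction. Hence $|X'|<|X|$, and $(M_k')$ is a scale.

Finally, suppose that $Q(x)\notin Y'$. Take a disk $B$ about $Q(x)$ whose closure misses $Y'$. For large $k$, all inverse branches of $G_k$ are defined on $B$ and omit $N_k(\J(f_k))$, so they form a normal family. Let $U$ be the component of $Q^{-1}(B)$ containing $x$. Choose the branches inverting $G_k$ near a point of $U$ around which $G_k\to Q$. Their limit $\iota$ satisfies $\iota\circ Q=\mathrm{id}$ on $U$, and it omits $X$ by Hurwitz's theorem. So $x$ is not a critical point of $Q$, and $x\notin X$.
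\end{proof}

\begin{proof}[Proof of statement b) of Theorem B]
We may assume that $n\geq3$. Suppose that $\J(f_k)\to X_0$, where $X_0$ is the given set. Repeated use of Lemma~\ref{descent} gives scales with sets $X_s\subset Y_s$, $0\leq s\leq\ell$, where
$$n=|X_0|>\dots>|X_{\ell-1}|\geq3>|X_\ell|,$$
and rational maps $Q_s$ such that $Y_s$ contains $Q_s(X_{s-1})$ and the critical values of $Q_s$. We have $|Y_s|\geq3$, since otherwise $Q_s^{-1}(Y_s)$ would have at most two points.

For a finite set $Z$, let $\operatorname{td}(Z)$ be the transcendence degree over $\mathbb Q$ of the field generated by its cross-ratios. Up to isomorphism, there are finitely many coverings of a given degree branched over $Y_s$. So the cross-ratios of $Q_s^{-1}(Y_s)$ are algebraic over those of $Y_s$, and $\operatorname{td}(X_{s-1})\leq\operatorname{td}(Y_s)$. Consequently,
\begin{equation}\label{count}
n-3=\operatorname{td}(X_0)\leq\sum_{s=1}^{\ell-1}|Y_s\setminus X_s|+|Y_\ell|-3 .
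\end{equation}

Call a label $i$ \emph{visible} at scale $s$ if the limit of $v^i_k$ at that scale is not in $X_s$. Let $s<s'$. Since $|X_s|\neq|X_{s'}|$, the changes of coordinate from scale $s$ to scale $s'$ degenerate. They converge to a constant $q$ outside one point $p$. As $X_s\neq\{p\}$, we have $q\in X_{s'}$. So every label visible at scale $s'$ has limit $p$ at scale $s$. If $s'<\ell$, then $X_{s'}\neq\{q\}$, which forces $p\in X_s$.

It follows that each label is visible at no more than one scale $s<\ell$. Moreover, the $e$ labels visible at scale $\ell$ have a common limit at each earlier scale, so together they contribute at most $1$ to the sum in \eqref{count}. Since $|Y_\ell|\leq e+2$, we get
$$n-3\leq(2d-2-e)+1+(e-1)=2d-2 .$$
Thus $d\geq(n-1)/2$.
\end{proof}

\section{Conformal types of Fatou components: proof of Theorem~C}\label{secC}

We first realize every conformal type in degree $n+1$. Then we find domains whose only non-trivial proper maps are onto a disk, and show that they require this degree.

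\begin{proof}[Proof of the first statement of Theorem C]
Let $W_0$, $W_{-1}$ and $W_1$ be the Fatou components of $z^2-1$ containing $0$, $-1$ and $1$. Choose distinct points $a_1,\dots,a_{n-1}\in W_1$ and consider
$$f(z)=z^2-1+\eta\sum_{i=1}^{n-1}\frac1{z-a_i},$$
which has degree $n+1$. For small $\eta\neq0$, its critical points are $\infty$, one point near $0$, and two points near each $a_i$. The images of the latter are close to $a_i^2-1\in W_0$. Hence $f$ is hyperbolic.

The second iterate of $z^2-1$ is quadratic-like on arbitrarily small neighbourhoods of $\ov{W_0}$. So $W_0$ and $W_{-1}$ continue to Jordan domains $W$ and $W'$ forming a cycle of Fatou components of $f$, and $f:W'\to W$ is conformal.

The other components of $f^{-1}(W)$ have total degree $n$ and contain the $2n-2$ new critical points. By \eqref{RH}, a component of degree $e$ contains at most $2e-2$ critical points. So there is only one such component $V$, and it is $n$-connected.

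Let $\beta:W\to\Delta$ be conformal. Both $\beta\circ f|_V$ and $R|_{\Omega_0}$ map a collar of each of the $n$ boundary components conformally onto a collar of $\partial\Delta$. The resulting identification of thin collars extends to a diffeomorphism $\chi:V\to\Omega_0$. It is quasiconformal, since it is conformal outside a compact set. Now apply Lemma~\ref{surgery} with $m=1$.
\end{proof}

\begin{lemma}\label{generic}
For $n\geq3$ there is an $n$-connected domain which has no proper holomorphic map of degree at least $2$ onto an $m$-connected domain with $m\geq2$.
\end{lemma}

\begin{proof}
Consider domains bounded by $n$ labelled round circles. For a non-empty proper set $I$ of labels, let $\omega_I$ be the harmonic function equal to $1$ on the circles in $I$ and to $0$ on the others. Its flux $\Phi_j(I)$ through the $j$-th circle is non-zero. The fluxes are sums of entries of the period matrix, and depend real-analytically on the centres and radii. These parameters range over a connected set.

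For $j\neq j'$, the ratio $\Phi_j(I)/\Phi_{j'}(I)$ is not constant. Indeed, since $n\geq3$, after exchanging $j$ and $j'$ if necessary, neither $I$ nor its complement equals $\{j\}$. When the $j$-th circle shrinks to a point, $\Phi_j(I)$ tends to $0$ and $\Phi_{j'}(I)$ has a non-zero limit. Hence there is a domain $\Omega$ for which all these ratios are irrational.

Suppose that $\Omega$ has a proper map of degree at least $2$ onto a circle domain with $m\geq2$ boundary circles. By \eqref{RH} we have $m<n$, so two circles $j,j'$ cover the same circle. The harmonic measure of that circle pulls back to some $\omega_I$. Then $\Phi_j(I)/\Phi_{j'}(I)$ is the ratio of the two covering degrees, a contradiction.
\end{proof}

\begin{proof}[Proof of the second statement of Theorem C]
Suppose that $f$ has degree $d\leq n$ and a Fatou component conformally equivalent to the domain $\Omega$ of Lemma~\ref{generic}. No periodic component is $n$-connected. So some forward image $V$, still conformally equivalent to $\Omega$, is mapped by $f$ with degree at least $2$.

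The domain $f(V)$ is finitely connected, and none of its holes is a point because $\J(f)$ is perfect. By Lemma~\ref{generic} it is simply connected. Hence $f|_V$ has degree at least $n$, and $d=n$. By \eqref{RH}, the non-periodic component $V$ contains all $2d-2$ critical points.

It follows that $f$ has no attracting or parabolic cycle, so $V$ lands in a Siegel disk or a Herman ring. Then $\PP(f)$ is a compact subset of $\F(f)$. This is impossible, since $\PP(f)$ contains the boundary of every Siegel disk and Herman ring.
\end{proof}

\end{document}
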